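# Sub-Riemannian spheres near singular minimizers in Engel manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify, up to $C^1$ diffeomorphisms, the germs of small spheres of a generic Engel sub-Riemannian structure at the endpoints of singular minimizers. The classification has exactly one modulus, which we express through a structure coefficient. This answers the Engel case of a question of Agrachev.

## 1. Introduction

A small Riemannian sphere is a smooth hypersurface, so all its germs look alike. A sub-Riemannian sphere has creases. At points reached only by nonsingular minimizers the distance is semiconcave, and the creases fall under classical singularity theory. At the endpoint of a singular minimizer this theory does not apply.

In [1, Problem IV] Agrachev asks for a classification of the germs of spheres at such endpoints, for generic metrics. Two germs are *$C^1$-equivalent* if a germ of $C^1$ diffeomorphism of the ambient space maps one onto the other. He poses the question for Martinet and for Engel distributions, and singles out the latter as the model for rank two distributions in all dimensions $n\ge4$. This paper solves the Engel case.

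Let $M$ be a 4-manifold and $D\subset TM$ a distribution with growth vector $(2,3,4)$, endowed with a smooth metric. Put $D^2=D+[D,D]$. Up to sign, there is a unique unit field $X_1$ in $D$ with $[X_1,D^2]\subset D^2$. Its integral curves are the singular curves. Complete it to an orthonormal frame $X_1,X_2$, put $X_3=[X_1,X_2]$, and write
$$[X_1,X_3]=\alpha X_1+\alpha'X_2+\beta X_3 .$$
For $q_0\in M$ and $r>0$ set
$$\gamma_0(t)=e^{tX_1}q_0,\qquad q=\gamma_0(r),\qquad k=\exp\Big|\int_0^r\beta(\gamma_0(t))\,dt\Big| .$$

**Theorem 1.** *Assume $\alpha(q_0)\beta(q_0)\ne0$ and fix either sign of $X_1$. For all sufficiently small $r$ the following holds.*

1. *Near $q$, the sphere $S(q_0,r)$ is a $C^1$ hypersurface outside five sheets glued along two curves. The tangent cone at $q$ of their union is the cone over an H-shaped tree that depends only on $k$.*
2. *Two such germs, possibly coming from different manifolds and radii, are $C^1$-equivalent if and only if they have the same value of $k$.*

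The hypothesis is open and dense among the metrics on $D$ (Appendix A).

### 1.1. Connection with the Legendre form

The number $k$ is the ratio of the generalized Legendre forms of $\gamma_0$ at its two ends. It increases strictly with $r$. Hence the germs of small concentric spheres along $\gamma_0$ are pairwise inequivalent, and no finite list of normal forms exists. Section 3 constructs one normal form for each $k$.

### 1.2. On the strategy of the proof

We start from the idea used by Barilari, Beschastnyi and Lerario [6] to compute volumes of small contact balls. After a dilation, the geodesic equations become a regular perturbation of those of the nilpotent model, and they can be expanded without solving for the cut locus.

Here the radius is fixed. We dilate at the two ends of $\gamma_0$, at a scale set by the covector of the geodesic. A minimizer then consists of two thin layers joined by an almost singular arc. The layers compete for the available length, and this competition produces four of the sheets. The fifth comes from a choice between a loop and its mirror image. It is invisible in the nilpotent model and requires the first correction term.

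### 1.3. Related work

The flat Martinet sphere is computed in [4], and the cut locus of the Engel group in [5]. In both models $\alpha=\beta=0$. Bonnard and Trélat [7] reduce non-flat Martinet geodesics to a damped pendulum and study the trace of the sphere on the Martinet plane. Equation (3) below is the Engel analogue of their reduction.

Trélat [12] describes the contact of spheres with the singular direction, and Agrachev [2] proves the existence of a tangent hyperplane. The recent Lipschitz regularity theorem of Rizzi and Rovelli [11] assumes an index condition that fails for Engel structures. None of these works classifies the germs. We do not treat dimensions above four.

## 2. Technical ingredients

### 2.1. Normal coordinates

By Engel's theorem [10] there are coordinates $(x,y,u,z)$ centered at $q_0$ in which
$$X_1=AE_1,\quad X_2=BE_2+CE_1,\qquad E_1=\partial_x+y\partial_u+\tfrac{y^2}2\partial_z,\quad E_2=\partial_y,$$
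with $A,B>0$. The curve $\gamma_0$ is the $x$-axis.

By Liu and Sussmann [9], a sufficiently short arc of $\gamma_0$ is the unique minimizer between its endpoints. We fix $r$ so small that this holds slightly beyond time $r$, that $\beta\ne0$ on this arc, and that slightly larger closed balls are compact.

By Appendix A we may assume $C(q_0)=C(q)=0$, and the function $b=AB^2$ satisfies $X_1b=\beta b$. Put $b_0=b(q_0)$ and $b_1=b(q)$. We call the end with the larger value of $b$ *heavy*, and the other *light*.

We use the notation of the case $\beta>0$, so that $k=b_1/b_0$. For $\beta<0$, exchange the indices $0$ and $1$ and reverse time. Only Lemmas 7 and 8 depend on the position of the heavy end, and their proofs cover both positions.

Consider a horizontal curve close to $\gamma_0|_{[0,r]}$. Let $y_*$ be the mean of $y$ with respect to $dx$. Let $\ell$ be the length of the *reference arc*, namely the singular arc through $(x(0),y_*,u(0),z(0))$ over the same $x$-interval. Set
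$$s=\text{length}-\ell,\quad a_0=\frac{y_*-y(0)}{B(q_0)},\quad a_1=\frac{y(\mathrm{end})-y_*}{B(q)},\quad \zeta=\frac12\int(y-y_*)^2dx .$$
For curves of length $r$ from $q_0$, we have $y_*=u/x$ and $\zeta=z-u^2/(2x)$ at the endpoint. Thus $\xi=(s,a_0,a_1)$ and $\zeta$ are smooth coordinates centered at $q$.

### 2.2. Geodesic equations

Let $\gamma$ be a unit-speed normal geodesic with covector $p$. Write
$$\dot\gamma=\cos\theta\,X_1+\sin\theta\,X_2,\qquad \lambda=-p_z,\qquad \bar y=p_u/\lambda .$$
The letter $R$ denotes various smooth functions of $(\gamma,\theta)$.

We have $\dot\theta=\langle p,X_3\rangle$ and $[X_2,X_3]\equiv-b\,\partial_z \pmod{D^2}$. The fields $\partial_u,\partial_z$ preserve $D$. Hamilton's equations therefore give, for a smooth function $c$,
$$\ddot\theta=\lambda b\sin\theta+(\beta\cos\theta+c\sin\theta)\dot\theta+R,\qquad \dot\lambda=R, \tag{1}$$
$$y-\bar y=\frac{\dot\theta+R}{\lambda AB},\qquad \dot{\bar y}=\frac{R+\bar yR}{\lambda}. \tag{2}$$
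In the first equation $R=\alpha$ at $\theta=0$. Hence $\gamma_0$ is not normal.

Now dilate. Put $\lambda=\Lambda\varepsilon^{-2}$, $t=\varepsilon\tau$, $T=r/\varepsilon$ and $K=\theta'=d\theta/d\tau$. Then $\Lambda'=\varepsilon^3R$ and
$$\theta''=\Lambda b\sin\theta+\varepsilon(\beta\cos\theta+c\sin\theta)K+\varepsilon^2R. \tag{3}$$
The energy $e=K^2/(2\Lambda b)+\cos\theta-1$ satisfies, for a smooth function $\tilde c$,
$$e'=\frac{\varepsilon K^2}{2\Lambda b}(\beta\cos\theta+\tilde c\sin\theta)+O(\varepsilon^2|K|+\varepsilon^3K^2). \tag{4}$$

**Lemma 2.** *Consider geodesics of length $r$ from $q_0$, with $K$ bounded and $\Lambda\asymp1$. Put $n=1+\int(|K|+|\sin\theta|+1-\cos\theta)\,d\tau$ and suppose $n\varepsilon\to0$. Then*
$$a_0=-\frac{\varepsilon K(0)}{\Lambda b_0}+O(n\varepsilon^2),\qquad a_1=\frac{\varepsilon K(T)}{\Lambda b_1}+O(n\varepsilon^2),$$
$$s=\varepsilon\int\Big(1-\cos\theta-\frac CA\sin\theta\Big)d\tau+O(n\varepsilon^2),$$
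$$\zeta=\varepsilon^3\int\frac{K^2}{2\Lambda^2b}\Big(\cos\theta+\frac CA\sin\theta\Big)d\tau+O(n^2\varepsilon^4).$$
*If moreover $n=O(1)$ and $e=O(\varepsilon)$ at the ends, the kernel of the final covector is $d\zeta=P\cdot d\xi$, where*
$$P=\lambda^{-1}\big((-1,\ \sin\theta(0),\ \sin\theta(T))+O(\varepsilon)\big). \tag{5}$$

*Proof.* By (2), $y-\bar y(0)=\varepsilon K/(\Lambda AB)+O(\varepsilon^2)$. Averaging gives $y_*-\bar y(0)=O(n\varepsilon^2)$. This proves the formulas for $a_0,a_1,\zeta$.

Next, $s=\int\big(1-(A\cos\theta+C\sin\theta)/A^\flat\big)dt$, where $A^\flat$ is the value of $A$ at the point of the reference arc with the same $x$. That point is at Euclidean distance $O(\varepsilon|K|+n\varepsilon^2)$ from $\gamma$. This gives the formula for $s$.

For (5), use the coordinates $(x,y_*,y-y_*,\zeta)$. Their coordinate fields are
$$\partial_x+y_*\partial_u+\tfrac12y_*^2\partial_z,\qquad W=\partial_y+x\partial_u+u\partial_z,\qquad E_2,\qquad \partial_z .$$
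The pairing of the final covector with the first field is
$$\frac{\cos\theta}A+\frac\lambda2\big((y-\bar y)^2-(y_*-\bar y)^2\big)=\frac{1+e}A+O(\varepsilon).$$
Its pairing with $E_2$ is $\sin\theta(T)/B(q)+O(\varepsilon)$. The field $W$ commutes with $E_1,E_2$, so
$$\tfrac d{dt}\langle p,W\rangle=-WA/A+O(|\sin\theta|).$$
The final pairing with $W$ is thus $\sin\theta(0)/B(q_0)+\partial\ell/\partial y_*+O(\varepsilon)$. Replacing the coordinate $x$ by $s=r-\ell(x,y_*)$ gives (5). ∎

These expansions come from exact integral identities. They can be differentiated with respect to parameters whenever the derivatives of $\theta$ and $K$ satisfy the same bounds.

### 2.3. Nilpotent approximation

Dropping the $\varepsilon$-terms in (3) and freezing $b$ gives the pendulum equation of the Engel group. On its separatrix,
$$\theta=2\varphi,\qquad \varphi'=\omega\sin\varphi,\qquad \omega^2=\Lambda b .$$
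A *layer of phase* $\varphi\in(-\pi,\pi)$ is the half-orbit from the saddle to $\theta=2\varphi$. At the initial end it is traversed backwards. The full orbits, with $\varphi=\pm\pi$, are *loops*.

Put $l=\varepsilon/\omega$. In Lemma 2, a layer contributes $w$ to $s$, contributes $a$ to its own $a_i$, and contributes $bf(w,a)$ to $\zeta$. Direct integration gives
$$w=2l(1-\cos\varphi),\qquad a=2l\sin\varphi,\qquad f(w,a)=\frac{a^4}{16w}-\frac{wa^2}8-\frac{w^3}{48}.$$
Moreover $b\nabla f=\lambda^{-1}(-1,\sin2\varphi)$. We set $f(0,0)=0$ and $f(0,a)=+\infty$ for $a\neq0$. Since $f_w\le-w^2/16$,
$$f(w+v,a)<f(w,a)-v^3/48\qquad(w,v>0). \tag{6}$$
On a loop,
$$\int\sin\theta\,d\tau=\int K^2\sin\theta\,d\tau=\int K\cos\theta\,d\tau=0,\qquad \int\frac{K^2\cos\theta}{2\Lambda b}\,d\tau=-\frac4{3\omega}. \tag{7}$$

Placing one layer at each end defines the *flat map* $(\Lambda,\varphi_0,\varphi_1)\mapsto\xi$. For $s>0$ put
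$$g(\xi)=\min_{0\le w\le s}H(w),\qquad H(w)=b_0f(s-w,a_0)+b_1f(w,a_1).$$
The function $g$ is homogeneous of degree 3. With $\kappa=\sqrt k$, define positive numbers $m,a_*$ by
$$m^2=\frac{(\kappa-1)(2\kappa+1)}{9(\kappa+1)},\qquad a_*^2=\frac{(2\kappa+1)^3}{27(\kappa+1)^2}. \tag{8}$$

**Lemma 3.** *In the plane $s=1$ there are four symmetric arcs, joining the points $(\pm m,0)$ to four points $(\pm a_*,\pm a_*')$ with $a_*'>0$, with the following properties.*

- *The function $H$ has two minimum points on these arcs, except at their four free ends. It has one minimum point everywhere else.*
- *The flat map is nondegenerate at every minimum, except at the free ends.*
- *Along the arcs, away from the free ends, $g=\min(g_l,g_h)$ with smooth branches and $\partial_{a_0}(g_l-g_h)\ne0$. Here $g_h$ is the branch with the larger $w$.*

*A minimum contains a loop only if $a_1=0$ and $|a_0|\le m$, and the loop is then at the heavy end.*

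*Proof.* If $a_0=0$, then (6) and $b_1>b_0$ show that $w=1$ is the only minimum point.

Let $a_0\ne0$ and $v=1-w$. Then $H'(w)$ has the sign of $Q(w)-a_1^2$, where
$$Q(w)=\frac w\kappa\Big(v+\frac{a_0^2}v\Big)-w^2 .$$
We have $Q(0)=0$, $Q'(0)>0$, $Q(1^-)=+\infty$ and $Q'''>0$. Also $Q'$ increases with $a_0^2$. The equations $Q'=Q''=0$ give $v=(2\kappa+1)/(3\kappa+3)$ and $a_0^2=a_*^2$. We let $a_*'^2>0$ be the corresponding value of $Q$.

Thus $H$ has one critical point if $|a_0|\ge a_*$, and at most two local minima otherwise. An interior minimum is degenerate only at the points $(\pm a_*,\pm a_*')$.

The derivative $\partial f/\partial(a^2)=a^2/(8w)-w/8$ decreases strictly in $w$. Hence $g_h-g_l$ decreases with $a_1^2$ and increases with $a_0^2$, in both cases with nonzero derivative.

For $a_1=0$ the candidates are $w=0$ and the smaller root $v$ of $(\kappa+1)v^2-\kappa v+a_0^2=0$. Substitution shows that they tie when $v=(\kappa-1)/(3\kappa+3)$, that is, when $a_0^2=m^2$.

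It follows that the larger $w$ always wins for $|a_0|<m$. For $m<|a_0|<a_*$ there is exactly one tie with $a_1^2>0$, since a local minimum loses just before it disappears. These ties form the arcs.

Finally, the Jacobian of the flat map is a nonzero multiple of
$$l_0(1-\cos\varphi_0)\cos\varphi_1+l_1(1-\cos\varphi_1)\cos\varphi_0 .$$
If both phases are nonzero, this is a nonzero multiple of $H''$. If exactly one phase is zero, it does not vanish. ∎

Let $\mathcal T$ be the tree formed by the four arcs and the *central segment* $\{a_1=0,\ |a_0|\le m\}$. Near the cone over this segment, let
$$\sigma(s,a_0)=\sqrt{b_1}\,w/4$$
be the value of $\lambda^{-1/2}$ on the branch $g_h$ at $(s,a_0,0)$. It is smooth, positive and homogeneous of degree 1.

### 2.4. The sphere as a graph

**Lemma 4.** *Near $q$ the closed ball is $\{\zeta\ge F(\xi)\}$ and the sphere is $\{\zeta=F(\xi)\}$, for a continuous function $F$. For $\xi\ne0$ all minimizers are normal. As $\xi\to0$, we have $\lambda\to+\infty$ and $p/\lambda\to-dz$. On every open set where the minimizer is unique, $F$ is $C^1$ and its graph is tangent to the kernel of the final covector.*

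*Proof.* Consider minimizers to points off the $x$-axis that tend to $q$. They are nonsingular. Their controls converge strongly in $L^2$ to that of $\gamma_0$, because $\gamma_0$ is the unique minimizer to $q$. Their covectors are unbounded, because $\gamma_0$ is not normal. After normalization they therefore subconverge to $\pm dz$.

At a nonsingular minimizer, $\|v\|^2-p\cdot D^2\mathrm{End}(v,v)\ge0$ on the kernel of the differential of the endpoint map. This kernel has codimension 4. At $\gamma_0$, the second variation of $z$ is positive definite on variations of the second control. Testing on a fixed 5-dimensional space of such variations excludes the limit $+dz$.

At the endpoint of a nonsingular minimizer, the distance is touched from above by a smooth function whose differential is the final covector. This follows from the inverse function theorem, with locally uniform $C^2$ bounds; see [3, 8].

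Hence, near $q$, the distance decreases strictly along each $\zeta$-line. The single point of such a line that may lie on the $x$-axis is handled by continuity. This gives $F$. The same touching functions, with compactness of minimizers, give the last assertion. ∎

### 2.5. Shape of minimizers

From now on we argue with sequences $\xi\to0$, omit the index, and pass to subsequences freely.

**Proposition 5.** *A sequence of minimizers to $(\xi,F(\xi))$, with $\varepsilon=\lambda(0)^{-1/2}$, has one of the following two forms.*

*(a) The angle $\theta$ tends to $0$ uniformly, $s\le o(|\xi|)$, and the minimizer is eventually unique.*

*(b) We have $\varepsilon\asymp s\asymp|\xi|$, and the rescaled minimizers converge to a minimum of $H$. They consist of two layers, and of one loop if that minimum contains a loop. In the latter case the loop tends to the heavy end, and the layer at that end has phase $0$.*

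*Proof.* **Energy.** Strong convergence gives $\int(1-\cos\theta)\,dt\to0$. Consider unit $\tau$-windows on which $\int(1-\cos\theta)\,d\tau\to0$.

On such windows $K$ is bounded. Otherwise (3) would make $K$ large and nearly constant, and the mean of $\cos\theta$ would tend to $0$. The limit thus solves the pendulum equation with $\cos\theta\equiv1$. Hence $(\theta,K)\to0$ in measure on $[0,r]$, with $\theta$ taken mod $2\pi$.

By (4) and Gronwall's lemma, $e$ and $K$ are bounded. Then $\int|\dot e|\,dt\to0$, so $e\to0$ uniformly.

**Decomposition.** Fix a small $\eta$. On a long interval $[\tau_0,\tau_1]$ where $|\theta|\le\eta$ mod $2\pi$, the maximum principle for (3) gives
$$|\theta|+|K|=O\big(\varepsilon^2+\eta e^{-c_*(\tau-\tau_0)}+\eta e^{-c_*(\tau_1-\tau)}\big), \tag{9}$$
with $c_*>0$ fixed. Outside such intervals the solution follows the frozen separatrix for a bounded time.

The minimizer therefore consists of two layers and $N$ loops, separated by intervals whose $\tau$-lengths tend to infinity. We have $n=O(N+1)$ and $N\varepsilon\to0$. Apply Lemma 2, (7) and (9), and let $\eta\to0$. We find that $\xi$ and $\zeta$ are the sums of the flat contributions, with errors $o((N+1)\varepsilon)$ and $o((N+1)\varepsilon^3)$ respectively.

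**Case (b).** Suppose that $N\ge1$ or that a limit phase is nonzero. Then $s\asymp(N+1)\varepsilon$, and $\xi/s$ has a limit $\xi^*$. We claim that
$$\limsup F/s^3\le g(\xi^*).$$
Take two flat layers whose data approximate a minimum of $H$, with total excess $w$ slightly below 1. Truncate their tails, dilate them by $s$, place them at the two ends, and join them by a segment $y=\text{const}$. Arbitrarily short vertical segments adjust $a_0$ and $a_1$. The horizontal lift has length at most $r$, and its value of $\zeta/s^3$ is arbitrarily close to $g(\xi^*)$. This proves the claim.

If $N\to\infty$, then $F/s^3\to0$ and $\xi^*=(1,0,0)$, which contradicts $g(1,0,0)<0$. If $N$ is bounded, use (6) and the strict monotonicity of $b$ to merge all loops into the heavy layer. This strictly lowers the limit value, unless the configuration is as stated in (b).

**Case (a).** In the remaining case $\theta\to0$ uniformly and $\xi=o(\varepsilon)$. The minimizer is a graph $y(x)$ of small slope. On such graphs the length is $\int\mathcal L(x,y,u,z,y_x)\,dx$, with $\mathcal L$ uniformly convex in $y_x$.

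Let $\tilde\gamma$ be another such graph from $q_0$, close to $\gamma_0$, with the same final $x,y,u$. Put $h=\tilde y-y$. Add to its length the vanishing integral
$$\int\big[p_u(\tilde u_x-\tilde y)+\lambda(\tilde y^2/2-\tilde z_x)\big]dx,$$
formed with the multipliers of $\gamma$, and expand at $\gamma$. The linear terms reduce to a boundary term. The differences in $u$ and $z$ are $O(\|h\|_{L^2})$. For large $\lambda$ we obtain
$$\mathrm{length}(\tilde\gamma)-r+\lambda(r)(\tilde\zeta-\zeta)\ge\mathrm{const}\int(h_x^2+\lambda h^2)\,dx, \tag{10}$$
with a positive constant. So two minimizers of this form with the same endpoint coincide.

Suppose now that $s\gtrsim|\xi|$. Realize $a_0$ and $a_1$ by segments of fixed small slope. This gives a graph of length at most $r-s/2$ with $\tilde\zeta=O(s^3)$. Since $\zeta\ge0$, inequality (10) gives $s\varepsilon^2=O(s^3)$, contradicting $s=o(\varepsilon)$.

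Hence $s\le o(|\xi|)$. In particular, no minimizer of form (b) has the same endpoint. ∎

### 2.6. Exponential map

Put $\varpi(\tau)=\varepsilon+e^{-c_0\tau}+e^{-c_0(T-\tau)}$, with $c_0>0$ small. Below we allow a starting point $q'$ near $q_0$ and a length $r'$ near $r$, rescaling time so that $\tau$ still ranges over $[0,T]$.

**Lemma 6.** *Let $(\Lambda,\varphi_0,\varphi_1)$ range over a compact subset of $(0,\infty)\times(-\pi,\pi)^2$. Let $\theta^\flat$ be the sum of the two corresponding layers, each cut off near the middle. For small $\varepsilon$ there is a geodesic of length $r'$ from $q'$ with*
$$\lambda(0)=\Lambda\varepsilon^{-2},\qquad\theta(0)=2\varphi_0,\qquad\theta(T)=2\varphi_1,\qquad \theta-\theta^\flat=O(\varepsilon\varpi).$$
*The last bound also holds for two $\tau$-derivatives and for all parameter derivatives. The geodesic is unique among those with $\theta-\theta^\flat$ small relative to $\varpi$.*

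*For $(q',r')=(q_0,r)$, the quantities $\xi/\varepsilon$, $\zeta/\varepsilon^3$ and $P/\varepsilon^2$ equal their flat values up to $O(\varepsilon)$ in every $C^j$ norm.*

*Proof.* Use the $C^2$ norm weighted by $\varpi^{-1}$. Given $\theta$, recover $\gamma$ and $\lambda$ by integration. Since $\int\varpi\,d\tau=O(1)$, their dependence on $\theta$ contributes $O(\varepsilon)$ to (3).

Thus (3) is a smooth equation for $\theta-\theta^\flat$, with uniformly bounded derivatives and residual $O(\varepsilon)$. Up to $O(\varepsilon)$, its linearization is
$$h\mapsto h''-\Lambda b\cos\theta^\flat\,h$$
with Dirichlet conditions.

This operator has a uniformly bounded inverse. If the bound failed in the supremum norm, the maximum principle would localize an approximate kernel near one end. In the limit we would get a nonzero bounded solution on a half-line, vanishing at the boundary. But the bounded solutions are multiples of $(\theta^\flat)'$, or of a decaying exponential if the phase is $0$, and neither vanishes there. The weighted bound follows from the maximum principle, with $\varpi$ as a barrier.

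The implicit function theorem and Lemma 2 complete the proof. ∎

By (9), the minimizers of Proposition 5(b) without a loop eventually belong to this family. In any family of geodesics of length $r$ from $q_0$, the Gauss lemma gives $d\zeta=P\cdot d\xi$.

Put $L=\log(1/\varepsilon)$ and $\nu=4|\beta|/(3\sqrt b)$, evaluated at the heavy end.

**Lemma 7.** *Let $\xi^*$ belong to the central segment. There is a neighborhood $U$ of $\xi^*$ such that, for small $\varepsilon$, there are two $C^1$ functions $F_\pm$ on $\varepsilon U$ whose graphs consist of endpoints of geodesics of length $r$ from $q_0$. These geodesics eventually include every minimizer with a loop and with $\xi/\varepsilon\to\xi^*$. Moreover:*

*(i) We have $\mp\partial_{a_1}F_\pm\asymp\varepsilon^2(\varepsilon+a_1^2/\varep^2)^{1/2}$. Where $a_1=o(\varepsilon)$,*
$$\partial_{a_1}F_\pm=\mp(1+o(1))\,\sigma^2\big(2\nu\sigma+b_1a_1^2/\sigma^2\big)^{1/2}.$$

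*(ii) Where $a_1^2=O(\varepsilon^3L)$, we have $F_\pm-g_h=O(\varepsilon^4L)$, and the derivatives of $F_\pm-g_h$ in $s$ and $a_0$ are $O(\varepsilon^3L)$.*

*Proof.* Fix a small $\eta$. Take the geodesic of Lemma 6 with $\varphi_1=\pm(\pi-\eta/2)$. In its middle $e=O(\varepsilon^4)$. Integrating (4) from there to the heavy end and using (7) gives
$$-e=(\nu+O(\eta^2)+o(1))\,\lambda^{-1/2}, \tag{11}$$
with parameter derivatives $O(\varepsilon)$. The sign is the same for both positions of the heavy end, since reversing time goes with reversing the sign of $\beta$.

Prolong the geodesic beyond the heavy end, and put $\mu=(\varepsilon+K^2)^{1/2}$. The identity
$$1-\cos\theta=K^2/(2\Lambda b)-e \tag{12}$$
gives $|\sin\theta|\asymp|K'|\asymp\mu$, as long as (11) holds. We can therefore use $K$ as the independent variable. We stop at $K=Y$, where $|Y|\le\eta^2$. Since $de/dK=O(\varepsilon\mu)$, estimate (11) persists.

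Let $\delta$ denote a derivative in $(\Lambda,\varphi_0,q',r')$ at fixed $K$. While $\delta\gamma=O(1)$, equations (4) and (12) give
$$\delta\theta=O(\mu+|\delta e|/\mu),\qquad \frac{d(\delta e)}{dK}=O(\varepsilon\mu+\varepsilon|\delta e|/\mu).$$
Since $\int dK/\mu=O(L)$, Gronwall's lemma yields
$$\delta e=O(\varepsilon),\qquad \delta\theta=O(\mu),\qquad \delta(1/K')=O(1/\mu).$$

It follows that the prolongation changes time and position by $O(\varepsilon L)$ and contributes $O(\varepsilon\eta^2)$ to $s$. The same bounds hold for the $\delta$-derivatives, and in particular $\delta\gamma$ stays bounded.

We now require that the whole geodesic start at $q_0$ and have length $r$. This determines $(q',r')$. The difference $(q',r')-(q_0,r)$ and its derivatives in $(\Lambda,\varphi_0)$ are $O(\varepsilon L)$.

Varying $Y$ with $(q',r')$ fixed moves the heavy end along the geodesic at rate $O(\varepsilon/\mu)$. By (2) and the definitions of Section 2.1, this changes $a_1$ at rate $\varepsilon/(\Lambda b_1)+o(\varepsilon)$, and $s,a_0$ at rate $O(\varepsilon\mu)+o(\varepsilon)$. Restoring the starting point and the length changes $(q',r')$ at rate $O(\sqrt\varepsilon)$. Its effect on $\xi$ is $o(\varepsilon)$, because the derivatives of $\xi$ in $(q',r')$ are $O(\varepsilon)$.

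Thus $(\Lambda,\varphi_0,Y)\mapsto\xi/\varepsilon$ is within $O(\eta)+o(1)$ of the flat map in $C^1$. By Lemma 3 it is locally invertible, which defines $F_\pm$. A minimizer with a loop belongs to this family: cut it where $\theta=\pm(2\pi-\eta)$ and apply the uniqueness in Lemma 6.

When $Y\to0$, the integral of (4) covers the whole loop in the limit, so the term $O(\eta^2)$ disappears from (11). Now (5) and (12) prove (i).

At equal $K$, the value of $|\theta|$ mod $2\pi$ on the prolongation differs from its flat value by $O(\varepsilon/\mu+\varepsilon L)$. Integrating in $K$, we find that $s/\varepsilon$, $a_0/\varepsilon$ and $\zeta/\varepsilon^3$ differ by $O(\varepsilon L+Y^2)$ from their values for a flat complete loop. Nondegeneracy determines $(\Lambda,\varphi_0)$ to the same accuracy, and (5) gives (ii). ∎

**Lemma 8.** *There are constants $c_1,c_2$, depending only on the structure and on $r$, with the following property. For each geodesic of Lemma 7 with sign $\pm$ and $a_1^2=O(\varepsilon^3L)$, there is a horizontal curve of length $r$ from $q_0$ with*
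$$\tilde s=s\pm c_1\sigma^2+o(\varepsilon^2),\qquad \tilde a_0=a_0+o(\varepsilon^2),$$
$$\tilde a_1=-a_1+O(\varepsilon^2),\qquad \tilde\zeta=\zeta\pm c_2\sigma^4+o(\varepsilon^4).$$

*Proof.* Let $t^\sharp$ be the time at distance $\sqrt\varepsilon$ from the loop, on the side away from the heavy end. Let $J$ be the interval between $t^\sharp$ and the heavy end. Replace $\theta$ by $-\theta$ on $J$.

Outside $J$ the control is unchanged. If $J$ is the final interval, the curve is unchanged there too. Otherwise it is displaced by $o(\varepsilon)$, which has no effect at the stated accuracy.

On $J$, the function $y-y(t^\sharp)$ changes sign up to $O(\varepsilon^2)$. By (7) and (9), its $dx$-integral over $J$ is $o(\varepsilon^2)$ for both curves. So $y_*-y(t^\sharp)$, which is $O(\varepsilon^2)$, changes by $o(\varepsilon^2)$. This proves the formulas for $\tilde a_0$ and $\tilde a_1$. It also shows that, to the stated accuracy, only $J$ contributes to the changes of $s$ and $\zeta$.

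On $J$, expand $A,B,C$ to first order at the point of the reference arc whose $x$-coordinate is that of the center of the loop.

The frozen terms are even in $\theta$, except for those containing $C$. There $C=O(\varepsilon L)$, and it multiplies the integral of $dy$ or of $(y-y(t^\sharp))^2dy$ over $J$. These terms are negligible because $a_1=O(\varepsilon^{3/2}L^{1/2})$.

Divide the first-order terms by $\sigma^2$ for $s$ and by $\sigma^4$ for $\zeta$. By (9) they converge to integrals over the flat loop, with coefficients given by the 1-jets of $A,B,C$ at the heavy end. The flip exchanges the two flat loops, so these limits change by $\pm c_1$ and $\pm c_2$. The Taylor remainders are of higher order. ∎

### 2.7. Cut locus asymptotics

Let $h_0$ be smooth and homogeneous of degree $j$. We write $h\sim h_0$ if $h$ is $C^1$ away from $0$ and
$$h-h_0=o(|\xi|^j),\qquad \nabla(h-h_0)=o(|\xi|^{j-1}).$$

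**Proposition 9.** *The function $F$ is $C^1$ outside a closed set $\Sigma$ whose tangent cone at $0$ is the cone over $\mathcal T$. The set $\Sigma$ is described as follows.*

*(I) Along the arcs, away from their free ends, $F=\min(F_l,F_h)$. The gradients of the active branches are $\nabla g_l+o(|\xi|^2)$ and $\nabla g_h+o(|\xi|^2)$. The branches are $C^1$, except that $F_h=\min(F_+,F_-)$ near the central segment.*

*(II) The central sheet is a $C^1$ graph $a_1=h(s,a_0)$ with $\nabla h\to0$. It is bounded by two $C^1$ curves on which $F_l=F_+=F_-$. Across it, $\partial_{a_1}F$ jumps by $-(c_3+o(1))\sigma^{5/2}$, for a constant $c_3>0$.*

*(III) Near a free end, $\Sigma=\{a_1=h(s,a_0),\ d(s,a_0)\ge0\}$, and $\partial_{a_1}F$ jumps by $-2\sqrt d$. On this set $h\sim h_0$ and $d\sim d_0$, where $h_0,d_0$ are the corresponding functions for $g$, and $\partial_{a_0}d_0\ne0$.*

*Proof.* By Proposition 5, near any direction with $s>0$ all minimizers belong to the families of Lemmas 6 and 7, with parameters close to a minimum of $H$. Every member of these families ends in the closed ball. So $F$ is the least of the corresponding values of $\zeta$.

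Together with Lemma 3, this proves (I), and it proves uniqueness of minimizers in the directions with $s>0$ outside $\mathcal T$. In the directions with $s\le0$, uniqueness is Proposition 5(a). Lemma 4 gives the $C^1$ regularity.

**Proof of (II).** By Lemma 7, the set $\{F_+=F_-\}$ is a $C^1$ graph $a_1=h(s,a_0)$ with
$$h^2=O(\varepsilon^3L),\qquad \nabla h=O(\varepsilon^{1/2}L).$$
It meets $\{F_l=F_\pm\}$ transversally, which gives the two boundary curves.

Take a point of the central sheet at distance at least $\varepsilon^{5/4}$ from these curves. Then $F=F_+$ at $(s,a_0,|h|)$ and $F=F_-$ at $(s,a_0,-|h|)$. Apply Lemma 8 at both points, and use $F(\tilde\xi)\le\tilde\zeta$ and $\partial_sF=-\sigma^2(1+o(1))$. The two resulting inequalities give
$$F(s,a_0,|h|)-F(s,a_0,-|h|)=-(c_1+c_2+o(1))\,\sigma^4 .$$
By Lemma 7(i), the left side equals
$$2(1+o(1))\,\sigma^4\int_0^{h/\sigma^{3/2}}(2\nu+b_1t^2)^{1/2}dt .$$
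Hence $h/\sigma^{3/2}$ tends to a constant $t_*$, independent of the direction. The bound on $\nabla h$ extends this limit up to the boundary curves. Lemma 7(i) now gives (II), with $c_3=2(2\nu+b_1t_*^2)^{1/2}$.

**Proof of (III).** Let $\pi$ be the $a_1$-component of $P$. At a free end $f_{aw}\ne0$, so $(s,a_0,\pi)$ are coordinates on the flat family. Write $a_1=\mathsf A(s,a_0,\pi)$ on this family. The properties of $Q$ in Lemma 3 give
$$\mathsf A_\pi=\mathsf A_{\pi\pi}=0,\qquad \mathsf A_{\pi\pi\pi}\ne0,\qquad \mathsf A_{\pi a_0}\ne0$$
at the free end. By Lemma 6, the rescaled true family has the same description, with a function converging to $\mathsf A$ in every $C^j$ norm. We use the same letter for it.

At fixed $(s,a_0)$ we have $d\zeta=\pi\,da_1$. So the geodesics with parameters $\pi\pm\delta$ have the same endpoint exactly when
$$\frac{\mathsf A(\pi+\delta)-\mathsf A(\pi-\delta)}{2\delta}=0,\qquad \frac1{\delta^3}\int_{-\delta}^{\delta}\Big(\mathsf A(\pi+t)-\frac{\mathsf A(\pi+\delta)+\mathsf A(\pi-\delta)}2\Big)dt=0 .$$
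This is Maxwell's equal-area rule. The left sides are smooth and even in $\delta$, hence smooth in $d=\delta^2$. They equal
$$\mathsf A_\pi+\tfrac d6\mathsf A_{\pi\pi\pi}+O(d^2)\qquad\text{and}\qquad-\tfrac23\mathsf A_{\pi\pi}+O(d).$$
The implicit function theorem determines $(\pi,a_0)$ as functions of $(s,d)$, with $\partial a_0/\partial d\ne0$ and with $C^1$ convergence to the flat solution.

The third geodesic over the same $\xi$ has its parameter between the other two. It has a larger $\zeta$, because the sign of $\mathsf A_{\pi\pi\pi}$ is the same as in the flat case. This proves (III). ∎

## 3. Proof of the main theorem

Part 1 of Theorem 1 is Proposition 9. We prove the two implications of part 2.

### 3.1. The number $k$ is an invariant

A $C^1$ equivalence preserves the set of points where the sphere is not a $C^1$ hypersurface. Its differential therefore maps the cone over one tree linearly onto the cone over the other.

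This linear map sends free rays to free rays and triple rays to triple rays. The four free rays span the cone over a rectangle. The induced projective map sends one rectangle onto the other, vertices to vertices, so it is affine. It also sends $(\pm m,0)$ to the corresponding pair of points. Hence it preserves
$$\frac{m^2}{a_*^2}=\frac{3(\kappa^2-1)}{(2\kappa+1)^2}.$$
This function is strictly increasing for $\kappa>1$. So the two values of $k$ agree.

### 3.2. There is no other invariant

Divide $\zeta$ by $b_1$, so that $g$ depends only on $k$. Rescale $\sigma$ by a constant so that it too depends only on $k$. The dilation $(\xi,\zeta)\mapsto(t\xi,t^3\zeta)$ preserves $g$ and multiplies $c_3$ by $t^{-1/2}$. We may thus assume $c_3=2$.

Put $\psi_0=\sigma^{5/2}a_1$. Let $\chi$ be a cutoff, homogeneous of degree 0, equal to 1 near the cone over the central segment and supported in a small conic neighborhood of it.

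Define the **normal form** $N_k$ from $g$ in two steps. First replace the branch $g_h$ by $g_h-\chi|\psi_0|$. Then multiply by a homogeneous cutoff supported in $\{s>0\}$ and equal to 1 near the cone over $\mathcal T$. We show that the graph of $F$ is $C^1$-equivalent to that of $N_k$.

We use two tools.

*Extension.* We use Whitney's $C^1$ extension theorem [13] in the following form. Let $E$ be a closed set in which any two points are joined by a curve of length comparable to their distance. A function on $E$ extends to a $C^1$ function if its derivative along Lipschitz curves in $E$ is given by a continuous covector field, and this field is the differential of the extension on $E$. Our sheets have this property. Applying the theorem to $(h-h_0)/|\xi|^{j-1}$ preserves the relation $h\sim h_0$.

*Cutoff.* If $\Phi\sim\mathrm{id}$ on a conic open set, we may cut off $\Phi-\mathrm{id}$ homogeneously. The result is a germ of $C^1$ diffeomorphism tangent to the identity. Composition with such a germ preserves the relation $\sim$.

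We make three changes of coordinates, each time replacing $F$ by its pullback.

**Step 1: the free edges.** Extend $h$ and $d$ from (III). Define $(s,a_0,a_1)\mapsto(s,a_0',a_1')$ by
$$d(s,a_0')=d_0(s,a_0),\qquad a_1'-h(s,a_0')=a_1-h_0(s,a_0),$$
and cut off. Near the four free rays, $F$ and $N_k$ now have the same creases and the same gradient jumps.

**Step 2: the central sheet.** On this sheet prescribe $\psi=0$ and $\nabla\psi=\frac12\nabla(F_--F_+)$. By (II) this jet extends to a function $\psi\sim\psi_0$. Change the coordinate $a_1$ so that $\psi$ becomes $\psi_0$, and cut off. The central sheet now lies in $\{a_1=0\}$, and the gradient jump across it is $-2\nabla\psi_0$.

**Step 3: the remaining sheets.** Work away from the free rays, and put $G_0=g_l-g_h$. On the sheets $\{F_l=F_h\}$ consider the 1-jet of
$$F_l-F_h-\chi|\psi_0| .$$
This jet is continuous across the two triple curves, because $\nabla(F_--F_+)=2\nabla\psi_0$ there. By (I) it extends to a function $G\sim G_0$. Where Step 1 already matched creases and jumps, the jets of $G$ and $G_0$ agree on the sheet. After a cutoff we may therefore assume $G=G_0$ near the free rays.

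Choose a smooth homogeneous vector field $V$ near these sheets such that $VG_0\ne0$ on them and $V\psi_0=0$ near $\{a_1=0\}$. A small modification of $\partial_{a_0}$ has these properties. Move each point along $V$ so that the resulting map $\Phi_3$ satisfies
$$(G+\chi|\psi_0|)\circ\Phi_3=G_0+\chi|\psi_0| .$$
Near $\{a_1=0\}$ this equation reduces to $G\circ\Phi_3=G_0$. Elsewhere $\chi|\psi_0|$ is $C^1$ with gradient $o(|\xi|^2)$. The implicit function theorem thus gives $\Phi_3\sim\mathrm{id}$.

Cut off the flow time away from the sheets. The resulting map is the identity near the free rays and preserves $\psi_0$ near the central sheet. So it does not undo Steps 1 and 2.

**Conclusion.** Let $\Phi$ be the composition of the three changes. The functions $F\circ\Phi$ and $N_k$ have the same creases and the same gradient jumps. Hence the gradient of
$$\mathcal R=F\circ\Phi-N_k$$
extends continuously across every sheet. It also extends across the triple curves, where its three limits agree, and across the free edges, where the minimizer is unique. By Lemma 4 it tends to $0$ at the origin.

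Therefore $\mathcal R$ is $C^1$, and
$$(\xi,\zeta)\longmapsto\big(\Phi(\xi),\ \zeta+\mathcal R(\xi)\big)$$
is a germ of $C^1$ diffeomorphism. It maps the graph of $N_k$ onto the sphere, and the epigraph onto the ball. Since $N_k$ depends only on $k$, Theorem 1 is proved. ∎

## Appendix A. Remarks on the structure coefficients

**The function $b$.** The Jacobi identity gives
$$[X_1,[X_2,X_3]]=[X_2,[X_1,X_3]]\equiv\beta[X_2,X_3]\pmod{D^2}.$$
Since $[X_2,X_3]\equiv-b\,\partial_z$ and $X_1$ preserves $D^2$, it follows that $X_1b=\beta b$.

**Genericity.** The condition $\alpha(q_0)\beta(q_0)\ne0$ is open. Multiplying $X_2$ by $1+cx$ changes $\beta(q_0)$ by $2cA(q_0)$. Multiplying $X_1$ by $1+cxy$ preserves $\beta(q_0)$ and changes $\alpha(q_0)$ by $-cA(q_0)B(q_0)$. So the condition is dense.

**Normalization of $C$.** Put $U=u-xy$ and $Z=z-yu+xy^2/2$. Then $D$ is the common kernel of $dU+x\,dy$ and $dZ+U\,dy$. The maps
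$$(y,U,Z,x)\mapsto\big(y,\ U+cy^2,\ Z-\tfrac c3y^3,\ x-2cy\big),$$
$$(y,U,Z,x)\mapsto\Big(y+cU^2,\ U,\ Z-\tfrac{2c}3U^3,\ \frac{x}{1-2cxU}\Big)$$
preserve $D$ and fix the $x$-axis pointwise. On this axis they change $C=X_2x$ by $-2cB$ and $-2cx^3B$ respectively. The first achieves $C(q_0)=0$, and the second then achieves $C(q)=0$. The new coordinates are defined near $\gamma_0|_{[0,r]}$, which is all that we use.
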